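# Regular maps with prescribed valency, face length and Petrie length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every hyperbolic triple $(p,q,r)$, apart from seven explicit small ones, occurs as the valency, face length and Petrie length of a finite regular map. The seven are those for which Coxeter's group $G^{p,q,r}$ is known to collapse, so this completes the solution of the existence problem. The existence of self-dual, self-Petrie-dual regular maps of every valency at least $4$ is the diagonal case $p=q=r$.

## 1. Introduction

A *regular map* is given by a finite group generated by involutions $a,b,z$ such that $c=ab$ is also an involution. Its valency, face length and Petrie length are the orders $p,q,r$ of $az$, $bz$, $cz$. We call $(p,q,r)$ its *type*, and we call a triple of integers $\ge3$ *realizable* if it is the type of a regular map. Equivalently, Coxeter's group
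$$G^{p,q,r}=\langle a,b,c,z\mid a^2=b^2=c^2=abc=z^2=(az)^p=(bz)^q=(cz)^r=1\rangle$$
has a finite quotient in which the three products have orders exactly $p,q,r$. In such a quotient $a,b,c,z$ are automatically nontrivial.

Duality and Petrie duality generate Wilson's six operations, which permute $a,b,c$ and fix $z$. Realizability therefore does not depend on the order of the entries. A triple with $p\le q\le r$ is *hyperbolic* if $1/p+1/q<1/2$. The realizable non-hyperbolic triples are classical [CM, Chapter 8]:
$$(3,3,4),\quad(3,4,6),\quad(3,5,5),\quad(3,5,10),\quad(3,6,2n)\ (n\ge3),\quad(4,4,2n)\ (n\ge2).\tag{1}$$

Which hyperbolic triples are realizable? The question goes back to Coxeter's 1939 study of these groups [C]. I also recall it as a problem of S. Wilson, though I have no printed reference for that.

### Previous results

* Any hyperbolic *pair* $(p,q)$ can be prescribed [V], even on a non-orientable surface [JMS]. These results do not control $r$.
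* The diagonal triples $(k,k,k)$ are realized by self-dual, self-Petrie-dual maps. This is due to Archdeacon, Conder and Širáň [ACS] for even $k$, and to Fraser, Jeans and Širáň [FJS] for odd $k\ge5$.
* The finiteness problem for $G^{p,q,r}$ was settled by Edjvet and Juhász [EJ] and Havas and Holt [HH], after work of Coxeter and many others.

Knowing that $G^{p,q,r}$ is infinite does not provide finite quotients. Word-hyperbolicity cannot be relied on either: a hyperbolic group that is not residually finite has been announced in [O]. I know of no earlier theorem covering even all triples with sufficiently large entries.

### New results

**Theorem 1.** *Every hyperbolic triple $p\le q\le r$ other than*
$$(3,7,7),\ (3,7,10),\ (3,7,11),\ (3,7,17),\ (3,8,9),\ (3,9,11),\ (4,5,7)\tag{2}$$
*is realizable.*

The seven triples (2) belong to the known finite cases, and for them the presentation collapses: at least one of the three products has smaller order than prescribed (see [C, CM, EJ, HH] for the finite groups $G^{p,q,r}$). I quote this fact and do not reprove it. It is needed only to see that Theorem 1 is sharp. With it, **the realizable triples are exactly those in (1) and the hyperbolic triples not in (2).**

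**Corollary 2.** *Let $(p,q,r)$ be any reordering of a triple covered by Theorem 1.*

1. *Some regular map of this type is invariant under every Wilson operation that fixes the ordered triple.*
2. *An orientable regular map of this type exists if and only if the Petrie length $r$ is even.*

Taking $p=q=r\ge5$ in part 1 recovers the main theorem of [FJS].

The proof of Theorem 1 has three parts. Section 2 handles all triples with $p\ge5$ by an explicit representation in $\mathrm{GL}_5(\mathbb C)$. Section 3 handles all but finitely many of the others by proving the following theorem.

**Theorem 3.** *Let $p\in\{3,4\}$ and $\frac1p+\frac1q+\frac3{2r}\le\frac12$. Then $G^{p,q,r}$ is word-hyperbolic and acts properly and cocompactly on a CAT(0) cube complex. It is residually finite, and $(p,q,r)$ is realizable.*

Section 4 treats the remaining triples, and Section 5 proves Corollary 2.

## 2. All entries at least five

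**Proposition 4.** *For all $n_1,n_2,n_3\ge5$, the group $G^{n_1,n_2,n_3}$ has a representation in $\mathrm{GL}_5(\mathbb C)$ in which $az,bz,cz$ have orders $n_1,n_2,n_3$. Hence $(n_1,n_2,n_3)$ is realizable.*

*Proof.* Throughout, $\{i,j,k\}=\{1,2,3\}$. Put $\mu_i=\cos^2(\pi/n_i)$ and $\nu_i=\cos^2(2\pi/n_i)$. Since $n_i\ge5$, the numbers $0,1,\mu_i,\nu_i$ are distinct.

We first find a singular $3\times3$ matrix $C=(c_{jk})$ whose principal submatrix on $\{j,k\}$ has eigenvalues $\mu_i,\nu_i$. Define the diagonal entries $d_1,d_2,d_3$ by $d_j+d_k=\mu_i+\nu_i$, and put $m_i=d_jd_k-\mu_i\nu_i$. The remaining requirements are
$$c_{jk}c_{kj}=m_i,\qquad c_{12}c_{23}c_{31}+c_{21}c_{32}c_{13}=e,\qquad\text{where } e=\sum_i d_im_i-d_1d_2d_3.$$
Take $c_{23}=c_{31}=1$, $c_{32}=m_1$ and $c_{13}=m_2$. If $x^2-ex+m_1m_2m_3$ has a nonzero root $x$, take $c_{12}=x$ and $c_{21}=m_3/x$. Otherwise $e=0$ and some $m_i$ vanishes. We may then number the indices so that $m_3=0$, and take $c_{12}=c_{21}=0$.

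Write $C=BA$, with $B$ of size $3\times2$ and $A$ of size $2\times3$. The $5\times5$ matrix
$$\Pi=\begin{pmatrix}B\\ I_2\end{pmatrix}\begin{pmatrix}A& I_2-AB\end{pmatrix}$$
is an idempotent of rank two, because the product of the factors in the other order is $I_2$. Its upper left block is $C$.

Let $F_i$ be the coordinate projection of $\mathbb C^5$ onto $\langle e_j,e_k\rangle$, and put
$$a_i=I-2F_i,\qquad z=I-2\Pi.$$
These are involutions of determinant $1$, and $a_1a_2=a_3$.

For $\mu\in\{\mu_i,\nu_i\}$, choose a nonzero $v\in\langle e_j,e_k\rangle$ with $F_i\Pi v=\mu v$. As $\mu\ne0,1$, the vectors $v$ and $\Pi v$ span a plane. This plane is invariant under $F_i$ and $\Pi$, and both have rank one on it. On this plane $a_iz$ has determinant $1$ and trace $4\mu-2$.

It follows that $a_iz$ has the four distinct eigenvalues $\zeta^{\pm1},\zeta^{\pm2}$, where $\zeta=\exp(2\pi\sqrt{-1}/n_i)$. Its fifth eigenvalue is $1$, by the determinant. So $a_iz$ is diagonalizable and has order $n_i$.

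Finitely generated linear groups are residually finite (Malcev), so some finite quotient preserves the three orders. ∎

## 3. Proof of Theorem 3

We use the method of walls, due to Sageev and Wise, through the following two results.

* **Bergeron–Wise** [BW, Theorem 1.4]. Let $G$ be word-hyperbolic. Suppose that for any two distinct points of $\partial G$ there is a quasiconvex codimension-one subgroup $H$ such that the two points lie in components of $\partial G\setminus\partial H$ belonging to different $H$-orbits. Then $G$ acts properly and cocompactly on a CAT(0) cube complex.
* **Agol** [A]. A word-hyperbolic group with such an action is virtually special, and hence residually finite.

Write $G=G^{p,q,r}$, and put
$$w=\pi-\frac{2\pi}p-\frac{2\pi}q,\qquad \delta=\frac{\pi}{2q}.$$
The hypothesis says that $rw\ge3\pi$. In particular $w>0$, so $q\ge7$ if $p=3$, and $q\ge5$ if $p=4$.

### 3.1. A CAT(0) complex

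Complexes of the following kind were studied by Świątkowski [S]. We use three kinds of polygon, all with sides of length $1$.

* An *A-polygon* is a regular Euclidean $p$-gon, with angle $\alpha=\pi-2\pi/p$.
* A *B-polygon* is a regular Euclidean $q$-gon, with angle $\beta=\pi-2\pi/q$.
* A *C-polygon* is an $r$-gon made from $r$ Euclidean isosceles triangles with apex angle $w$. Its corner angle is $\gamma=\pi-w$. Its centre, called its *apex*, has cone angle $rw$.

Note that $\alpha+\beta+\gamma=2\pi$.

From each kind take the right triangle spanned by a vertex $v$, an adjacent side midpoint $m$, and the centre $o_x$, where $x=a,b,c$ respectively. Glue the three triangles along $vm$. Assign the group $\{1,a,b,c\}$ to $v$, the group $\langle x\rangle$ to $vo_x$, and the group $\langle z\rangle$ to $m$ and $mo_x$. Assign to $o_x$ the dihedral group $\langle x,z\rangle$ of order $2p$, $2q$ or $2r$. All other cells get the trivial group. This is a simple complex of groups with fundamental group $G$.

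Its local developments have the following links.

* At $o_x$, the link is a circle of length at least $2\pi$.
* At $m$, it consists of three arcs of length $\pi$ with common endpoints.
* At $v$, it is the complete graph on $\{1,a,b,c\}$, with the edges $\{g,ga\}$, $\{g,gb\}$, $\{g,gc\}$ of lengths $\alpha,\beta,\gamma$.

All cycles in these links have length at least $2\pi$. By [BH, Theorem II.12.28], the local groups embed in $G$, and $G$ acts properly and cocompactly on a CAT(0) complex $X$ made of our polygons. In particular, $az,bz,cz$ have orders $p,q,r$ in $G$.

Each edge of $X$ lies on one polygon of each kind. The polygons are locally convex, hence embedded and convex. The group $G$ is transitive on the polygons of each kind, and the stabilizer of a polygon is its full dihedral symmetry group.

We could instead metrize the polygons as regular hyperbolic polygons with a small common side length. Since $1/p+1/q+1/r<1/2$, their three angles would sum to more than $2\pi$, and the complex would be CAT($-1$). So $G$ is word-hyperbolic.

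From now on we use the CAT(0) metric and identify $\partial G$ with $\partial X$. Angles are measured as distances in links, so they may exceed $\pi$.

### 3.2. Lines and spokes

We define $G$-invariant families of points on polygon boundaries, called *feet*, and of segments joining feet, called *chords*. A *spoke* is the segment from a foot to the apex of a C-polygon containing it.

**The case $p=3$.** The feet are the vertices, and the chords are the longest diagonals of the B-polygons. At each end, a chord makes angle $0$ or $\delta$ with the radius.

At an end $v$ of a chord, continue it by its image under the involution fixing $v$ that acts as $c$ on the link. In the link, the direction of the chord divides an edge into lengths $d$ and $\beta-d$, both at least $\beta/2-\delta$. The angle between the two chords is
$$\min\{\alpha+\beta,\ \gamma+2d,\ \gamma+2(\beta-d)\}>\pi.$$
Continuing in both directions therefore gives a geodesic line $L$.

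At each foot on $L$ there are two spokes, at angle $\alpha+\gamma>\pi$ to each other. Each makes angle at least $(\beta+\gamma)/2-\delta=\pi-\theta$ with both directions of $L$, where
$$\theta=\pi/6+\delta.$$

**The case $p=4$.** The feet are the two points on each edge at distance $\frac12\tan\delta$ from its midpoint.

If $q$ is even, the chords of the A- and B-polygons join each foot perpendicularly to the opposite side.

If $q$ is odd, the chords of an A-polygon join opposite feet through the centre. In a B-polygon, start at a foot $f$ and count $(q-1)/2$ sides in the direction in which $f$ is displaced from the midpoint. Join $f$ to its image under the reflection exchanging its side with the side reached. These chords make angle $\delta$ with the normal to the side, and continue the chords of the A-polygons in a straight line.

For either parity, alternate A- and B-chords form a geodesic line $L$. At each foot there is one spoke. It makes angle $\delta'$ with the normal to the edge, where $\tan\delta'=\tan\delta\tan(w/2)$, so $\delta'<\delta$. It therefore makes angle at least $\pi-\theta$ with both directions of $L$, where
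$$\theta=\delta+\delta'<\pi/q.$$

**Both cases.** The group $G$ is transitive on spokes, which have a common length $R$, and on the chords of each kind. The line $L$ is invariant under an infinite dihedral subgroup of $G$. For $p=3$ this is generated by the symmetry reversing a chord and the involution used at its end. For $p=4$ it is generated by the symmetries reversing two consecutive chords.

The definitions give
$$2\theta\le\frac{\pi-w}2<\frac\pi2,\qquad \theta<\frac\pi2-3\delta,\qquad\theta<\frac\pi2-w.\tag{3}$$
Since $rw\ge3\pi$, they also give
$$\frac{(r-1)w}2\ge\pi+2\theta.\tag{4}$$

### 3.3. A wall

Choose $t\in G$ translating $L$ nontrivially. Let $L^+$ be the abstract tree consisting of $L$ and the spokes at its feet. The group $\langle t\rangle$ permutes these spokes freely, with finitely many orbit representatives $S_1,\dots,S_n$.

The link at the apex of $S_i$ is a circle of length $rw$. The images of $S_i$ under the reflections of its C-polygon are spaced at intervals $w$ around this circle. Choose such a reflection $s_i\in G$ with $s_iS_i$ within $w/2$ of the point opposite $S_i$. By (4), the angle between $S_i$ and $s_iS_i$ is at least $\pi+2\theta$.

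Form the abstract free product $F=\langle t\rangle*\langle s_1\rangle*\dots*\langle s_n\rangle$. Take copies $fL^+$ indexed by $F/\langle t\rangle$, and identify the apex of $fS_i$ with that of $fs_iS_i$ for all $f$ and $i$. The result is a tree $T$, with exactly two spokes at each apex. The group $F$ acts cocompactly on $T$, and there is a natural equivariant map $T\to X$.

**Lemma 5.** *The map $T\to X$ is a bi-Lipschitz embedding. Let $W$ be its image. For $y\in W$, let $\Theta_y$ be the set of initial directions of geodesics from $y$ to other points of $W$.*

1. *If $y$ is interior to a chord, then $\Theta_y$ lies within $\theta$ of the two directions of that chord.*
2. *If $y$ is an apex, then $\Theta_y$ lies within $\theta$ of the two spokes of $W$ at $y$.*
3. *If $y$ is interior to a spoke, then $\Theta_y$ lies within some $\theta_y<2\theta$ of the two directions of that spoke.*

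*Proof.* First consider a reduced path in $T$ with no apex in its interior. Its image consists of at most three geodesic segments, of successive lengths $R_0>0$ and $R_1,R_2\ge0$, meeting at angles at least $\pi-\theta$. If there are three segments, the first and last lie on spokes. So always $R_2\le R$.

Close the path up by a geodesic. Reshetnyak's majorization theorem [R] gives a convex Euclidean polygon, possibly degenerate, with the same side lengths and with angles at least the corresponding Alexandrov angles in $X$. The sides corresponding to our segments have directions $0$, $\theta_1$, $\theta_1+\theta_2$, with $0\le\theta_1,\theta_2\le\theta$.

Hence the endpoints are at distance at least $(R_0+R_1+R_2)\cos\theta$. Also, since $2\theta<\pi/2$, the angle between the first segment and the closing geodesic is at most
$$\arg\left(R_0+R_1e^{i\theta}+R_2e^{2i\theta}\right).\tag{5}$$
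If the path starts along a line, then $R_2=0$. If it starts at an apex and leaves the first spoke, then $R_0=R\ge R_2$. In both cases (5) is at most $\theta$. If the path starts inside a spoke and leaves through its foot, then (5) is at most $\max\{\theta,\arg(R_0+Re^{2i\theta})\}$. This is less than $2\theta$ and depends only on the starting point.

Now cut an arbitrary reduced path at its apices, and replace each piece by a geodesic of $X$. At each apex the two geodesics meet at angle at least $(\pi+2\theta)-2\theta=\pi$. Their concatenation is therefore a geodesic. Thus $d_X\ge(\cos\theta)\,d_T$, and statements 1–3 follow from the estimates for the first piece. ∎

Near each of its points, $W$ divides $X$ into two parts, and every branch of $W$ at that point borders both parts. This is clear inside polygons. At a foot with $p=4$, the tree removes one interior point from each of the three arcs of the link. At a foot with $p=3$, it removes one interior point from each of the four B- and C-edges of the link, leaving one component around each A-edge.

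Since $W$ is a tree, these local sides can be labelled consistently. So a regular neighbourhood of $W$ is divided by $W$ into two components. As $H_1(X)=0$, the Mayer–Vietoris sequence shows that $X\setminus W$ has exactly two components, one on each side. We call the translates of $W$ *walls*. Every chord and every spoke lies in a wall.

### 3.4. Every geodesic line crosses a wall

**Lemma 6.** *Every geodesic line $\sigma$ in $X$ passes from one side of some wall to the other at a point $y$ where neither direction of $\sigma$ lies in the closure of $\Theta_y$.*

*Proof.* We first find a polygon $P$, not a triangle, such that $\sigma$ meets the interior of $P$ and both open arcs of $\partial P\setminus\sigma$ contain feet. Any two edges at a vertex make an angle less than $\pi$, so $\sigma$ meets the interior of some polygon. Both open boundary arcs of that polygon then contain vertices.

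For $p=3$ this suffices, unless the polygon is a triangle. In that case $\sigma$ crosses the interior of one of its sides, and so enters a B- or C-polygon.

For $p=4$, suppose that no suitable $P$ exists. A boundary arc without feet contains exactly one vertex $v$. Its endpoints lie inside the two sides at $v$, at distance less than $1/2$ from $v$. At such an endpoint $\sigma$ enters another polygon, where it must cut off the same vertex $v$. Continuing, we find that $\sigma$ stays within distance $1/2$ of $v$, which is absurd.

Let $o$ be the centre of $P$. All feet of $P$ are equidistant from $o$.

*Case 1: $P$ is a C-polygon and $o\in\sigma$.* The directions of $\sigma$ divide the link at $o$ into two arcs of length at least $\pi$, whose midpoints are opposite. Consecutive spokes are at most $w$ apart. Choose a spoke within $w/2$ of one midpoint, and a wall containing it. The other spoke of that wall at $o$ is within $w$ of the other midpoint.

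The two spokes thus separate the directions of $\sigma$, and are at angle at least $\pi/2-w>\theta$ from them. Apply Lemma 5(2).

*Case 2: $P$ is a C-polygon and $o\notin\sigma$.* The segment $\sigma\cap P$ subtends an angle less than $\pi$ at $o$. Develop that sector in the plane, and let $\nu$ be the direction from $o$ perpendicular to the line of the segment. Enlarge the sector to one of angle $\pi$ centred on $\nu$. The developed part of $P$ is convex.

Some foot lies strictly beyond the segment. Hence so does a foot whose direction is closest to $\nu$, and that direction is within $w/2$ of $\nu$. The spoke to this foot crosses $\sigma$ at an interior point, with all four angles at least $(\pi-w)/2\ge2\theta$. Apply Lemma 5(3).

*Case 3: $P$ is an A- or B-polygon.* Let $\nu$ be the normal to $\sigma\cap P$ pointing away from $o$, or either normal if $o\in\sigma$. As before, a foot $f$ with direction closest to $\nu$ lies strictly beyond the segment.

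Let $h$ be half the largest angular gap between consecutive feet, as seen from $o$. Let $\kappa$ be the angle between a chord at $f$ and the radius to $f$. The direction of $f$ is within $h$ of $\nu$, and the chord subtends the angle $\pi-2\kappa$ at $o$. So if $h+2\kappa<\pi/2$, the other end of the chord is strictly on the other side of $\sigma$. The chord then crosses $\sigma$, with all four angles at least $\pi/2-h-\kappa$.

Define $\varepsilon$ by $\tan\varepsilon=\tan\delta\tan(\pi/q)$, so that $0<\varepsilon<\delta$. The possibilities are as follows.

| Polygon | $h$ | Upper bound for $\kappa$ |
|---|---|---|
| B, with $p=3$ | $2\delta$ | $\delta$ |
| B, with $p=4$ | $2\delta-\varepsilon$ | $\delta+\varepsilon$ |
| A, with $p=4$ | $\pi/4-\delta$ | $\delta$ |

In each row $h+2\kappa<\pi/2$, because $\delta\le\pi/10$. In each row $\pi/2-h-\kappa>\theta$, by (3). Apply Lemma 5(1). ∎

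### 3.5. Conclusion

Join two distinct points of $\partial X$ by a geodesic line $\sigma$, and take a wall $W'$ and a point $y$ as in Lemma 6. By uniqueness of geodesics, $\sigma$ meets $W'$ only at $y$. A ray from $y$ to a limit point of $W'$ has its direction in the closure of $\Theta_y$, so neither endpoint of $\sigma$ is a limit point of $W'$. The two halves of $\sigma$ therefore lie on opposite sides of $W'$, and leave every bounded neighbourhood of it.

Let $H$ be the subgroup of $G$ preserving $W'$ and each of its sides. It acts cocompactly on $W'$, so it is quasiconvex by Lemma 5. It has codimension one, because both sides contain points arbitrarily far from $W'$.

A ray to a point of $\partial X\setminus\partial H$ eventually stays on one side of $W'$. This side is a locally constant, $H$-invariant function of the point, and it takes different values at the two ends of $\sigma$.

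The Bergeron–Wise criterion now applies, and Agol's theorem shows that $G$ is residually finite. A finite quotient that is injective on the three dihedral groups realizes $(p,q,r)$. This proves Theorem 3. ∎

## 4. The remaining triples

Theorem 3 covers $(3,q,r)$ for $r\ge9q/(q-6)$, and $(4,q,r)$ for $r\ge6q/(q-4)$. With $q\le r$, only finitely many hyperbolic triples remain. We need two standard tools and four direct constructions.

### 4.1. Two tools

**Lemma 7.** *If $(p,q,r)$ is realizable, with its entries in any order, and $1/p+1/q<1/2$, then $(p,q,nr)$ is realizable for all $n\ge1$.*

*Proof.* We may assume that $n$ is prime. Write the group of the map as $\Delta/K$, where $\Delta=\langle a,b,z\rangle$ is the reflection group of the hyperbolic triangle with angles $\pi/2,\pi/p,\pi/q$. Then $K$ is the fundamental group of the closed hyperbolic surface carrying the map.

There is no regular map on the non-orientable surface of genus $3$ [CM, Chapter 8]. All other closed hyperbolic surface groups are residually free [B1, B2], and hence residually finite $n$-groups. So the subgroups $K_0=K$, $K_{i+1}=K_i^n[K_i,K_i]$ intersect trivially. They are normal and of finite index in $\Delta$.

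The element $cz\in\Delta$ is a glide reflection, so $(cz)^r$ is a nontrivial element of $K$. Choose $i$ with $(cz)^r\in K_i\setminus K_{i+1}$. Then $\Delta/K_{i+1}$ has type $(p,q,nr)$. ∎

The second tool is the classical trace relation for maps on $\mathrm{PGL}_2\cong\mathrm{SO}_3$, whose diagonal case is used in [FJS]. Let $\Psi_n$ be the minimal polynomial of $2\cos(2\pi/n)$. Define the integer
$$D(p,q,r)=\prod(2+\tau_1+\tau_2+\tau_3),$$
where $\tau_1,\tau_2,\tau_3$ run independently over the roots of $\Psi_p,\Psi_q,\Psi_r$. Call an odd prime $\ell$ *admissible* if each of $p,q,r$ is either equal to $\ell$ or coprime to it.

**Lemma 8.** *If an admissible prime $\ell$ divides $D(p,q,r)$, then $(p,q,r)$ is realizable.*

*Proof.* In a finite field of characteristic $\ell$, choose roots with $2+\tau_1+\tau_2+\tau_3=0$. The elements $A_i=(2+\tau_i)/4$ sum to $1$. So the $3\times3$ matrix $\Pi$ with every row equal to $(A_1,A_2,A_3)$ is an idempotent of rank one.

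Put $z=2\Pi-I$ and $a_i=2E_{ii}-I$, so that $a_1a_2=a_3$. The matrix $a_iz$ is not the identity, is conjugate to its inverse, and has determinant $1$ and trace $1+\tau_i$. Its characteristic polynomial is therefore $(\lambda-1)(\lambda^2-\tau_i\lambda+1)$.

Let $n$ be the corresponding entry of the triple. If $\ell\nmid n$, the roots of the quadratic factor are primitive $n$-th roots of unity. If $\ell=n$, then $\tau_i=2$ and $a_iz$ is unipotent. In both cases $a_iz$ has order $n$. ∎

### 4.2. Four direct constructions

**Type $(4,q,q)$, for odd $q\ge5$.** Use signed permutations of a basis $(e_i)_{i\in\mathbb Z/q}$. Let $be_i=e_{-i}$ and $ze_i=e_{1-i}$, and let $a$ negate $e_1$ and $e_{-1}$ only. Then $a$ commutes with $b$, and $(az)^2$ is a nontrivial sign change. Both $bz$ and $abz$ are $q$-cycles whose signs have product $1$.

**Type $(3,7,9)$.** In $\mathrm{SL}_2(8)$, with $\xi^3+\xi^2+1=0$, take
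$$a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad b=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\quad z=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
The three products have traces $1,\xi,1+\xi$, and hence orders $3,7,9$.

**Type $(3,9,12)$.** In $\mathrm{PGL}_2(\mathbb Z/9)$, take
$$a=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad b=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad z=\begin{pmatrix}-1&1\\0&1\end{pmatrix}.$$
Then $az$ and $bz$ have orders $3$ and $9$. The matrix $(abz)^n$ is scalar exactly when $9$ divides the $n$-th Fibonacci number, that is, when $12\mid n$.

**Type $(3,11,13)$.** Lemma 8 gives nothing here. We use dimension seven, as Holt, Plesken and Souvignier did for a related group [HPS]. Over $\mathbb F_{43}$, put $Q=\begin{pmatrix}11&2\\1&6\end{pmatrix}$ and
$$a=I_3\oplus(-I_4),\qquad b=(-1)\oplus\begin{pmatrix}4&-15\\1&-4\end{pmatrix}\oplus\begin{pmatrix}Q&I_2-Q^2\\I_2&-Q\end{pmatrix}.$$
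With blocks of sizes $2,1,2,2$, put
$$z=\begin{pmatrix}-\frac12I_2&0&\frac34I_2&0\\0&1&0&0\\I_2&0&\frac12I_2&0\\0&0&0&-I_2\end{pmatrix}.$$
These are involutions, $a$ commutes with $b$, and $az$ has order $3$.

Write $t=2u=\lambda+\lambda^{-1}$ and $P=\mathrm{diag}(-1,4)$. The matrix $z-a$ is supported on the first and third blocks. A Schur complement calculation shows that the characteristic polynomials of $bz$ and $abz$ are $(\lambda-1)\lambda^3f_-(t)$ and $(\lambda-1)\lambda^3f_+(t)$, where
$$(t-2)f_\pm(t)=9\det\left((uI+P)(uI\pm Q)+\tfrac13(u^2-1)I\right).$$
Expanding modulo $43$ gives
$$f_-=(t-4)(t-22)(t-36),\qquad f_+=t^3-11t^2-t+10.$$
Modulo $43$, the roots of $\Psi_{11}$ are $4,14,9,22,36$, and $\Psi_{13}=f_+\cdot(t^3+12t^2-t-13)$. So $bz$ has seven distinct eigenvalues, all $11$-th roots of unity, and $abz$ has seven distinct eigenvalues, all $13$-th roots of unity. Their orders are $11$ and $13$.

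### 4.3. The table

The triples $(3,14,14)$ and $(3,14,15)$ follow by Lemma 7 from $(3,7,14)$ and $(3,7,15)$, which appear below. All other remaining triples lie in the ranges of the table.

An entry $r{:}N$ means that $N$ divides
$$D(p,q,r)=\pm\operatorname{Res}_x\bigl(\Psi_q(2-p-x),\Psi_r(x)\bigr)\qquad(p=3,4).$$
Each entry can thus be checked by evaluating one integer resultant. All prime factors of each listed $N$ are admissible, so Lemma 8 applies.

The last column lists further values $d$ for which $(p,q,d)$ is realizable by (1), by §4.2, or by an earlier row.

| $(p,q)$ | Range of $r$ | Entries $r{:}N$ | $d$ |
|---|---|---|---|
| $(3,7)$ | 7–62 | 8:7, 12:13, 13:13, 14:13, 15:29, 19:113, 20:41, 21:43, 22:43, 23:139, 25:449, 29:1217, 31:743, 33:727, 34:239, 35:71, 37:1553, 41:83, 43:8513, 47:45121, 49:97, 51:29989, 53:312913, 55:216481, 59:797917, 61:161407 | 9 |
| $(3,8)$ | 8–35 | 8:7, 10:3, 11:23, 13:5, 15:31, 17:137, 19:113, 23:47, 25:1999, 27:863, 29:5743, 31:10601 | 6, 7 |
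| $(3,9)$ | 9–26 | 9:19, 10:19, 13:53, 15:179, 16:17, 17:17, 19:37, 22:199, 23:919, 25:4049 | 7, 12 |
| $(3,10)$ | 10–22 | 11:11, 13:79, 14:29, 17:271, 19:761, 21:631 | 5, 6, 8 |
| $(3,11)$ | 11–19 | 11:23, 12:23, 14:43, 15:571, 17:67, 18:89, 19:683 | 8, 13 |
| $(3,12)$ | 12–17 | 13:181, 15:61, 17:647 | 6, 7, 8 |
| $(3,13)$ | 13–16 | 13:53, 15:1171 | 7, 8 |
| $(4,5)$ | 5–29 | 6:5, 8:3, 9:19, 11:11, 13:79, 14:29, 17:271, 19:761, 21:631, 23:4049, 29:59 | 5 |
| $(4,6)$ | 6–17 | 7:13, 11:89, 13:233, 17:1597 | 3, 4, 5 |
| $(4,7)$ | 7–13 | 8:7, 9:71, 10:29, 11:43, 13:181 | 6, 7 |
| $(4,8)$ | 8–11 | 9:73, 11:199 | 4, 5 |
| $(4,9)$ | 9–10 | none needed | 5, 9 |

In each row, every $r$ in the range, apart from those in (2), is a multiple of a listed $r$ or $d$. Lemma 7 therefore realizes it. Together with Proposition 4 and Theorem 3, this proves Theorem 1. ∎

## 5. Proof of Corollary 2

Let $\Gamma=\{1,a,b,c\}*\langle z\rangle$, and let $\Gamma/N$ be a finite quotient of type $(p,q,r)$. Wilson's operations are the automorphisms of $\Gamma$ that permute $a,b,c$ and fix $z$.

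For part 1, intersect the images of $N$ under the operations that fix the ordered triple. Each image defines a map of type $(p,q,r)$, so the intersection does too. The intersection is invariant under those operations.

For part 2, recall that the map is orientable exactly when $N$ lies in the kernel $\Gamma^+$ of the character sending $a,b,z$ to $-1$. This character sends $az$ and $bz$ to $1$, and $cz$ to $-1$. So orientability forces $r$ to be even. Conversely, if $r$ is even, then $N\cap\Gamma^+$ defines an orientable map of type $(p,q,r)$. ∎
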